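# Lefschetz functors, generic representations and exceptional groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can the spherical representations of a split real or complex group be carried to those of the corresponding $p$-adic group by an exact functor? Such functors, with values in modules for the graded affine Hecke algebra, are known for split real classical groups and for $\mathrm{GL}_n(\mathbb C)$. Ciubotaru and Trapa asked for a version of their construction for exceptional groups. We prove that no such functor, compatible with the centre of the Hecke algebra, exists for a split real group of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, or for a complex simple group outside type $A$. We first show that any such functor commutes with parabolic induction on Grothendieck groups. We then find an obstruction at one explicit infinitesimal character, by locating the archimedean representation that would have to account for the generic $p$-adic one.

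## 1. Introduction

In [CT11], Dan Ciubotaru and Peter Trapa gave a functorial form to an instance of Harish-Chandra's Lefschetz principle. For $\mathrm{GL}(n,\mathbb R)$, $\mathrm U(p,q)$, $\mathrm{Sp}(2n,\mathbb R)$ and $\mathrm O(p,q)$ they constructed an exact functor from Harish-Chandra modules to modules for a graded affine Hecke algebra $\mathbb H$. It takes spherical principal series to spherical principal series, and irreducible spherical modules to irreducible spherical modules. For split groups, $\mathbb H$ controls Iwahori-spherical representations of the $p$-adic group with the same root system.

Their functor is $Y\mapsto \operatorname{Hom}_{\mathbf K}(\tau,Y)$. Here $\mathbf K$ is a maximal compact subgroup and $\tau$ is a twist of a tensor power of the defining representation. In their introduction they ask for a substitute for this ingredient for the remaining groups, including the exceptional ones. We consider the following form of the question, which does not prescribe how the functor is built.

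> *Which split real groups, and which complex groups, admit an exact functor to $\mathbb H$-modules that preserves spherical principal series and their spherical constituents?*

### 1.1. Main results

We call such a functor a *Lefschetz functor* if it also respects the action of the centre of $\mathbb H$ on deformations of principal series; see Definition 2.1.

**Theorem 1.1.** *There is no Lefschetz functor for*

1. *a split real simple group of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$;*
2. *a complex simple group that is not of type $A$.*

Functors with these properties are given by [CT11] for the split groups of types $A$, $B$, $C$, and for $\mathrm O(n,n)$ with the corresponding extended Hecke algebra. For $\mathrm{GL}_n(\mathbb C)$ they are given by [CW], after a twist by a character. Theorem 1.1 covers every other Cartan type. We do not treat the remaining non-split real forms.

The condition on the centre is automatic for functors of the shape used in those papers, so we obtain the following.

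**Corollary 1.2.** *Take a group as in Theorem 1.1, with enveloping algebra $\mathcal U$. Let $\tau$ be any finite-dimensional representation of $\mathbf K$, and let $\mathbb H$ act on the functor $\operatorname{Hom}_{\mathbf K}(\tau,-)$ through $(\mathcal U\otimes\operatorname{End}\tau^*)^{\mathbf K}$. This functor cannot preserve both the spherical principal series and their spherical constituents.*

We do not assume that the functor preserves standard modules, unitarity, or the irreducibility of non-spherical modules. In particular it need not induce any map on Langlands parameters. The proof uses instead the sign character of the Weyl group. It occurs once in a principal series for $\mathbb H$, inside the generic constituent, and so singles out one constituent of the archimedean principal series. We study the perverse sheaf of that constituent, for the group and for its Levi subgroups.

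Section 2 gives the definition. Section 3 recalls the two moduli spaces of Langlands parameters and proves three geometric lemmas. Section 4 establishes compatibility with parabolic induction. Section 5 treats complex groups and split $G_2$, and Section 6 treats the other split exceptional groups.

### 1.2. Related work

The first functor of this kind is due to Arakawa and Suzuki [AS], for category $\mathcal O$ in type $A$. Versions for Harish-Chandra modules appear in [EFM], [CT11], [CT12] and [CW]. They are closely tied to the matching of intertwining operators on small $\mathbf K$-types by Barbasch [Ba] and Oda [Od].

Barchini and Trapa [BT] compare the two spaces of parameters directly, under a hypothesis that holds for classical groups. We use the same pair of spaces. A comparison between groups of different types is given in [DHXZ].

The link between generic representations and open orbits goes back to Reeder [Re] and is developed in [CDFZ]. From there we use that tempered parameters are open and that standard modules for open parameters are irreducible. Lemma 3.1 is a variant of the count of torus-stable curves in the theory of rational smoothness [Br]. The finite projection from a slice to the Vogan variety is modelled on a construction of Achar and Henderson for affine Grassmannians [AH].

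## 2. Lefschetz functors: desiderata

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. Let $\mathbf G$ be a split simple group over $\mathbb F$, with split maximal torus $\mathbf T$ and a fixed Borel subgroup. We regard $\mathbf G(\mathbb F)$ as a real group. Write $G\supset T$ for the complex dual group and torus, $\Delta\subset\mathfrak t^*$ for the roots of $G$, and $W$ for the Weyl group.

An element $\nu\in\mathfrak t$ defines a character of $\mathbf T(\mathbb F)$ by
$$\mu(a)\longmapsto |a|_{\mathbb F}^{\langle\mu,\nu\rangle},\qquad \mu\in X_*(\mathbf T)\subset \mathfrak t^*,$$
where $|a|_{\mathbb C}=a\bar a$. The same formula turns any finite-dimensional $\mathbb C[\mathfrak t]$-module $\sigma$ into a representation of $\mathbf T(\mathbb F)$. Let $I(\nu)$ and $I(\sigma)$ be the Harish-Chandra modules obtained by normalized induction, and let $J(\nu)$ be the spherical constituent of $I(\nu)$. Let $\mathcal C$ be the category of finite length Harish-Chandra modules whose constituents all occur in the modules $I(\nu)$.

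The graded affine Hecke algebra is $\mathbb H=\mathbb C[W]\otimes\mathbb C[\mathfrak t]$, with the relations
$$s_\alpha p-s_\alpha(p)s_\alpha=(p-s_\alpha(p))/\alpha$$
for simple $\alpha\in\Delta$. Its centre is $\mathcal Z=\mathbb C[\mathfrak t]^W$. Put $I^{\mathbb H}(\nu)=\mathbb H\otimes_{\mathbb C[\mathfrak t]}\mathbb C_\nu$. This is the regular representation of $W$, so it has exactly one constituent $J^{\mathbb H}(\nu)$ with a non-zero $W$-fixed vector.

**Definition 2.1.** A *Lefschetz functor* is an exact $\mathbb C$-linear functor $F$ from $\mathcal C$ to finite-dimensional $\mathbb H$-modules with the following properties.

- **(L1)** $F(I(\nu))\cong I^{\mathbb H}(\nu)$ for real dominant $\nu$.
- **(L2)** $F(J(\nu))\cong J^{\mathbb H}(\nu)$ for real dominant $\nu$.
- **(L3)** Each $z\in\mathcal Z$ acts on $F(I(\sigma))$ by the endomorphism induced by its action on $\sigma$.

**Lemma 2.2.** *For a functor of the shape described in Corollary 1.2, (L1) implies (L3). Hence Theorem 1.1 implies Corollary 1.2.*

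*Proof.* Frobenius reciprocity identifies $F(I(\sigma))$ with $\sigma\otimes(\tau^*)^{\mathbf K\cap\mathbf T(\mathbb F)}$. By the Iwasawa decomposition of $\mathcal U$, each element of $\mathbb H$ acts by a matrix over $\mathbb C[\mathfrak t]$ that does not depend on $\sigma$. By (L1), the matrix of $z$ takes the scalar value $z(\nu)$ on a Zariski dense set of $\nu$. So it is the scalar matrix $z$. ∎

**Remark 2.3.** Condition (L2) cannot be omitted. Let $e\in\mathbb C[W]$ be the trivial idempotent. For every group, $Y\mapsto\mathbb He\otimes_{\mathcal Z}Y^{\mathbf K}$ is exact and satisfies (L1) and (L3).

Pullback along $\mathbf G(\mathbb F)\to\mathbf G_{\rm ad}(\mathbb F)$ is exact and preserves $I(\sigma)$. It also preserves $J(\nu)$: every irreducible summand of the pullback is spherical, and $I(\nu)$ has only one spherical line. A Lefschetz functor for $\mathbf G$ therefore gives one for $\mathbf G_{\rm ad}$. From now on **$\mathbf G$ is adjoint and $G$ is simply connected**.

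Identities between representations are taken in Grothendieck groups. We write $A\le B$ if $B-A$ is the class of a module.

## 3. Moduli spaces of Langlands parameters

### 3.1. The infinitesimal parameter

For each group in Theorem 1.1, choose a standard Levi subgroup $H\subseteq G$ and a simple root $\alpha_0$ of $H$ as follows.

| $\mathbb F$ | type of $G$ | type of $H$ | $\alpha_0$ |
|---|---|---|---|
| $\mathbb C$ | $B_n,\ C_n,\ F_4$ | $B_2$ | the long simple root |
| $\mathbb C$ or $\mathbb R$ | $G_2$ | $G_2$ | the long simple root |
| $\mathbb C$ | $D_n,\ E_n$ | $D_4$ | the trivalent node |
| $\mathbb R$ | $F_4$ | $F_4$ | the long root on the double bond |
| $\mathbb R$ | $E_n$ | $E_6$ | the trivalent node |

Fix $\lambda\in\mathfrak t$ with $\alpha_0(\lambda)=1$ and $\alpha(\lambda)=0$ for the other simple roots of $H$. On the remaining simple roots, let $\lambda$ take positive real values that, together with $1$, are linearly independent over $\mathbb Q$. Then $H=Z_G(\exp2\pi i\lambda)$.

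Write $\mathfrak h=\bigoplus_{i\in\mathbb Z}\mathfrak g_i$ for the grading by $\operatorname{ad}\lambda$. Let $L\subset P\subset H$ be the connected subgroups with Lie algebras $\mathfrak g_0$ and $\mathfrak g_{\ge0}$. We write $e_\gamma$ for a root vector.

Levi subgroups $M$ of $G$ always contain $T$. They correspond to Levi subgroups of $\mathbf G$ and, after conjugation by $W$, to parabolic subalgebras $\mathbb H_M$ of $\mathbb H$. A subscript $M$ denotes the analogue for $M$ of an object defined for $G$. The facts recalled in Sections 3.2 and 3.3 also hold for $M$.

### 3.2. The Vogan variety

The Vogan variety is $V=\mathfrak g_{-1}$, on which $L$ has finitely many orbits. In each line of the table, two roots of $V$ of equal length are conjugate under the Weyl group of $L$. For $x\in V$, let $A(x)$ be the component group of its stabilizer in $L/Z(H)$.

Simple $\mathbb H$-modules $E$ with central character $W\lambda$ correspond to the sheaves $\mathcal Q_E=\mathcal{IC}(Lx,\rho)$ for which $\rho\in\operatorname{Irr}A(x)$ occurs in the cohomology of the Springer fibre of $x$ in $H$. We call such $\rho$ *of Springer type*. We normalize the correspondence so that $J^{\mathbb H}(\lambda)$ belongs to the zero orbit. Throughout, the dimension of a stalk means its total dimension.

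We need the following consequences of the Kazhdan–Lusztig multiplicity formula ([CG, §8.6], [Lu95, §10]) and of the induction theorem ([KL, §6], [Lu02, §1]). For (P2) see also [Re] and [CDFZ, §3.4].

- **(P1)** $[I^{\mathbb H}(\lambda):E]=\dim(\mathcal Q_E)_0$, and this number is positive.
- **(P2)** Let $\delta_M$ be the constituent of $I_M^{\mathbb H}(\lambda)$ that contains the sign character of $W_M$. It corresponds to the constant sheaf on $V_M$ and equals its own standard module.
- **(P3)** If $x$ lies in the open orbit of $V_M$, then $[\operatorname{Ind}\delta_M:E]=\dim(\mathcal Q_E)_x^{A_M(x)}$.

### 3.3. Archimedean parameters

Put $X=H/P$ and define $K$ and $\mathfrak s$ by
$$\begin{aligned}
\mathbb F=\mathbb R:&\quad K=Z_G(\exp\pi i\lambda),&&\mathfrak s=\mathfrak g_{-1}\oplus\mathfrak g_{-3}\oplus\cdots,\\
\mathbb F=\mathbb C:&\quad K=P,&&\mathfrak s=\mathfrak g_{-1}\oplus\mathfrak g_{-2}\oplus\cdots.
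\end{aligned}$$
The group $K$ is connected and contains $L$. By [ABV, Chapter 6], each $K$-orbit on $X$ is a class of Langlands parameters for $\mathbf G(\mathbb F)$. The base point gives the parameter of $J(\lambda)$.

Embed $\mathfrak s$ in $X$ by $y\mapsto\exp(y)P$. The big cell of $X$ is the product of $\mathfrak s$ with the group $\exp(\mathfrak k\cap\mathfrak g_{<0})$. So $\mathfrak s$ is an $L$-stable slice, transverse to all $K$-orbits. We call the non-empty intersections of $K$-orbits with $\mathfrak s$ *strata*. They are irreducible. Write $\mathfrak s=V\oplus U$, where $U$ is the sum of the other graded pieces, and let $\pi:\mathfrak s\to V$ be the projection.

For $y\in\mathfrak s$, let $S(y)$ be the sum of the standard modules of $\mathbf G(\mathbb F)$ with parameter $y$. Thus $S(0)=I(\lambda)$. An irreducible constituent $Y$ of some $S(y)$ corresponds to a simple $K$-equivariant perverse sheaf on $X$. Let $\mathcal P_Y$ be its restriction to $\mathfrak s$, shifted to be perverse. It is simple and $L$-equivariant. Since $K$ is connected, it determines $Y$.

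- **(A1)** $[S(y):Y]=\dim(\mathcal P_Y)_y$. This is [ABV, Corollary 1.25] combined with (A2).
- **(A2)** The local system defining $\mathcal P_Y$ has rank one and order at most two. It is trivial if $\mathbb F=\mathbb C$. The cohomology sheaves of $\mathcal P_Y$ lie in degrees of one parity [LV].
- **(A3)** $\operatorname{Ind}S_M(y)=S(y)$ for $y\in\mathfrak s_M$. This is the compatibility of $L$-packets with induction [Sh].

Let $\gamma$ be a root of $\mathfrak s$, and let $M_\gamma$ be the Levi subgroup with roots $\pm\gamma$. Then $I_{M_\gamma}(\lambda)=J_{M_\gamma}(\lambda)+S_{M_\gamma}(e_\gamma)$. The modules $S(e_\gamma)\le I(\lambda)$ are the non-zero kernels of the rank one factors of the long intertwining operator. Therefore, as in [SV]:

- **(A4)** Every non-spherical constituent of $I(\lambda)$ occurs in some $S(e_\gamma)$.

If the local system defining $\mathcal P_Y$ is trivial, then $\mathcal P_Y$ has non-zero stalk at every point of its support. We will use this often.

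### 3.4. Geometric implications

**Lemma 3.1.** *Let $G$ be of type $D$, $E$ or $F$. Suppose that $\dim(\mathcal P_Y)_0=1$, and let $m$ be the number of roots $\gamma$ of $\mathfrak s$ with $(\mathcal P_Y)_{e_\gamma}\neq0$. Then the support of $\mathcal P_Y$ has dimension at least $m$. If equality holds, the local system is trivial. The same holds for every Levi subgroup.*

*Proof.* Put $\mathcal P=\mathcal P_Y$ and $R=H_T^*(\mathrm{pt})$. Let the stalk at $0$ lie in degree $-a$. By (A2), $\mathcal P$ is self-dual, so the costalk is one-dimensional in degree $a$.

A cocharacter of $T$ contracts $\mathfrak s$ to $0$. Hence $H_T^*(\mathfrak s,\mathcal P)$ and the cohomology with supports in $0$ are free $R$-modules of rank one. The map between them is multiplication by a polynomial $p$ of degree $a$. As $T$ has no fixed point on $\mathfrak s\setminus0$, we have $p\ne0$ and
$$H_T^*(\mathfrak s\setminus0,\mathcal P)\cong R/(p).$$

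Let $\gamma$ be one of the $m$ roots. It is primitive in $X^*(T)$, so $\ker\gamma$ is a torus. Its fixed locus in $\mathfrak s\setminus0$ is $\mathbb C^\times e_\gamma$. By the localization theorem, $R/(p)$ and $H^*_{\ker\gamma}(\mathcal P_{e_\gamma})$ have the same localization at the prime $(\gamma)$. By parity, the second module is non-zero and free over $R/(\gamma)$. So $\gamma$ divides $p$, and $a\ge m$.

If the support has dimension $d$, then $\mathcal P$ lies in degrees $\ge-d$, so $d\ge a\ge m$. If $d=m$, then $\mathcal H^{-d}(\mathcal P)_0\neq0$. Since the support is a cone, the local system then has a non-zero global section. ∎

Say that $x\in V$ is *tempered* if it is the lowering element of an $\mathfrak{sl}_2$-triple whose neutral element acts on $\mathfrak h$ as $2\lambda$. Such an $x$ lies in the open orbit of $V$; compare [CDFZ, §4.1]. It is open on the archimedean side too.

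**Lemma 3.2.** *A tempered $x\in V$ lies in the open stratum of $\mathfrak s$. If such an $x$ exists and $\mathbb F=\mathbb R$, the open stratum consists of the $y$ for which $\exp(2y)$ lies in the open double coset of $P$ in $H$. Its complement is a non-empty hypersurface.*

*Proof.* The Weyl element $w$ of the corresponding $\mathrm{SL}_2$ conjugates $P$ to its opposite, so $PwP$ is open. A computation in $\mathrm{SL}_2$ gives $\exp(x),\exp(2x)\in PwP$. This settles the case $\mathbb F=\mathbb C$.

Let $\mathbb F=\mathbb R$ and $\theta=\operatorname{Ad}\exp(\pi i\lambda)$. The parabolic subgroup $P'$ attached to $y\in\mathfrak s$ is opposite to $\theta P'$ exactly when $\exp(2y)\in PwP$. In that case $\mathfrak k+\mathfrak p'=\mathfrak h$, so the orbit of $P'$ is open. Since this happens for $y=x$, the condition characterizes the open orbit.

The stabilizer $K\cap P'\cap\theta P'$ is reductive, so the open orbit is affine. Its complement therefore has pure codimension one, and it contains $0$. ∎

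**Lemma 3.3.** *Let $\mathbb C^\times$ act on a smooth variety with a fixed point $y$. Let a stable divisor be defined near $y$ by a function $h$ of weight $\pm1$ with $dh_y\ne0$. Then every equivariant local system on the complement of the divisor extends across it near $y$.*

*Proof.* The orbit of the unit circle through a nearby point with $h\neq0$ generates the local fundamental group. An equivariant local system is trivial along that orbit. ∎

## 4. Lefschetz functors and parabolic induction

For the rest of the paper, suppose that $F$ is a Lefschetz functor.

### 4.1. On Levi subgroups

**Proposition 4.1.** *Let $\nu\in W\lambda$. For each standard Levi subgroup $M$ and each constituent $Y$ of $I_M(\nu)$ there is a class $f_M(Y)\ge0$ of $\mathbb H_M$-modules, depending only on $Y$. Extended additively, these maps satisfy:*

1. *$f_G(Y)=F(Y)$;*
2. *$f_M\circ\operatorname{Ind}_{M'}^M=\operatorname{Ind}_{M'}^M\circ f_{M'}$ for standard $M'\subseteq M$;*
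3. *$f_M(I_M(\nu))=I^{\mathbb H}_M(\nu)$.*

*Proof.* Let $\mathfrak z_M\subset\mathfrak t$ be the centre of $\mathfrak m$. Let $R_M$ be the completion of $\mathbb C[\mathfrak z_M]$ at $0$, and let $\eta\in\mathfrak z_M(R_M)$ be the tautological point.

Let $Y$ be a subquotient of $I_M(\nu)$. A finite length $R_M$-module $Q$ defines an unramified twist $Y\otimes Q$. The functor $Q\mapsto F(\operatorname{Ind}(Y\otimes Q))$ is exact and $R_M$-linear. It is therefore given by $Q\mapsto\mathcal F_M(Y)\otimes_{R_M}Q$ for a free $R_M$-module $\mathcal F_M(Y)$ of finite rank with a commuting action of $\mathbb H$. By (L3) and exactness, $z\in\mathcal Z$ acts on $\mathcal F_M(Y)$ by $z(\nu+\eta)$.

Let $k$ be an algebraic closure of the fraction field of $R_M$. If $\gamma$ is a root outside $M$, then $\gamma(\nu+\eta)\notin\{0,\pm1\}$. So induction is an equivalence between finite-dimensional modules for $\mathbb H_M\otimes k$ and for $\mathbb H\otimes k$ with the generalized central characters given by $\nu+\eta$. This is the reduction theorem of [Lu89, §8] and [BM]. Its proof uses only the invertibility of the intertwining elements for the roots outside $M$.

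The simple modules on the $M$ side are the twists by $\eta$ of the simple $\mathbb H_M$-modules with central character $W_M\nu$. Hence there is a unique class $f_M(Y)$ with central character $W_M\nu$ such that
$$\operatorname{tr}\bigl(h\mid\mathcal F_M(Y)\bigr)=\operatorname{tr}\bigl(h\mid\operatorname{Ind}(f_M(Y)\otimes\eta)\bigr)\quad\text{in }R_M,\text{ for all }h\in\mathbb H,$$
and $f_M(Y)\ge0$. It is additive in $Y$, and (1) is clear.

Induction in stages gives $\mathcal F_M(\operatorname{Ind}_{M'}^MY')=\mathcal F_{M'}(Y')\otimes_{R_{M'}}R_M$. Specializing the trace identity from $R_{M'}$ to $R_M$ and using uniqueness gives (2).

By (L1), $\mathcal F_T(I_T(\nu))$ has rank $|W|$. So $f_T(I_T(\nu))=\mathbb C_\nu$, and (3) follows from (2). ∎

For a non-standard $M$, we define $f_M$ by fixing a conjugate of $M$ that is standard. Write $\delta_\gamma=\delta_{M_\gamma}$. When $e_\gamma\in V$, this is the one-dimensional Steinberg module. A character $\chi$ of $W_M$ then occurs in $\operatorname{Ind}^M\delta_\gamma$ if and only if $\chi(s_\gamma)=-1$.

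**Lemma 4.2.** *Let $\gamma$ be a root of $\mathfrak s_M$. Then $f_M(S_M(e_\gamma))$ equals $\operatorname{Ind}^M\delta_\gamma$ if $e_\gamma\in V$, and is zero if $e_\gamma\in U$.*

*Proof.* By (A3) and Proposition 4.1(2), it suffices to treat $M=M_\gamma$. The module $\operatorname{Ind}J_M(\lambda)$ contains $J(\lambda)$. So by (L2), $f_M(J_M(\lambda))$ contains $J_M^{\mathbb H}(\lambda)$.

If $e_\gamma\in U$, then $I_M^{\mathbb H}(\lambda)$ is irreducible, and so $f_M(S_M(e_\gamma))=0$. If $e_\gamma\in V$, then $f_M(S_M(e_\gamma))$ is $0$ or $\delta_\gamma$. It remains to show that $F(S(e_\gamma))\ne0$ in this case.

Let $\chi$ be the character of $W$ that is $-1$ on exactly those reflections whose roots have the length of $\gamma$. It occurs once in $I^{\mathbb H}(\lambda)$. It occurs in $\operatorname{Ind}\delta_\gamma\le I^{\mathbb H}(\lambda)$, which has no $W$-fixed vector, so it does not occur in $J^{\mathbb H}(\lambda)$.

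By (L2) and (A4), $\chi$ occurs in $F(S(e_{\gamma'}))$ for some $\gamma'$. By what we have already shown, $e_{\gamma'}\in V$ and $\chi(s_{\gamma'})=-1$. So $e_{\gamma'}$ and $e_\gamma$ are $L$-conjugate, and $S(e_{\gamma'})=S(e_\gamma)$. ∎

### 4.2. On the generic constituent

**Definition 4.3.** Let $Y_M$ be the constituent of $I_M(\lambda)$ with $\delta_M\le f_M(Y_M)$. Let $\mathcal P_M$ be its perverse sheaf on $\mathfrak s_M$.

The sign character occurs once in $I^{\mathbb H}_M(\lambda)$. So $Y_M$ is unique and has multiplicity one in $I_M(\lambda)$. Moreover $F(\operatorname{Ind}Y_M)$ contains the sign character of $W$, so
$$Y_G\le\operatorname{Ind}Y_M. \tag{4.1}$$

**Proposition 4.4.** *Let $H$ be of type $D_4$, $F_4$ or $E_6$. Then $\mathcal P_M$ vanishes on $U_M\setminus0$, and its support has dimension at least $\dim V_M$. If equality holds, the local system is trivial and $\pi$ maps the support finitely onto $V_M$.*

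*Proof.* By (A1) and Lemma 4.2, the stalk at $0$ is one-dimensional, and the stalk at $e_\gamma$ is non-zero exactly when $e_\gamma\in V$.

The space $U$ is a line or a two-dimensional representation of a root $\mathrm{SL}_2$ in $L$. So every non-zero vector of $U_M$ is $L_M$-conjugate to a root vector. This gives the first assertion, and Lemma 3.1 gives the second.

In case of equality the local system is trivial, so the support meets $U_M=\pi^{-1}(0)$ only in $0$. A weighted cone with this property is finite over $V_M$, by the graded Nakayama lemma. Surjectivity follows by comparing dimensions. ∎

**Lemma 4.5.** *In the setting of Proposition 4.4, suppose that $x\in V$ is tempered. Suppose also that its stabilizer acts on $U$ by a non-trivial irreducible representation $\rho$ of $A(x)$ of Springer type. Then the support of $\mathcal P_G$ has dimension greater than $\dim V$.*

*Proof.* Otherwise Proposition 4.4 gives $\pi_*\mathcal P_G=\mathcal{IC}(Lx,\mathbb C[\Omega])$, where the finite set $\Omega\subset U$ is the fibre of the support over $x$. The support is a proper closed union of strata, so $0\notin\Omega$ by Lemma 3.2.

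The tautological map $\mathbb C[\Omega]\to U$ is therefore non-zero. So $\mathbb C[\Omega]$ contains both $\rho$ and the trivial representation. By (P1), $(\mathcal P_G)_0=(\pi_*\mathcal P_G)_0$ has dimension at least two. But $Y_G$ has multiplicity one in $I(\lambda)$. ∎

## 5. Complex groups and split $G_2$

**Proposition 5.1.** *Theorem 1.1 holds when $H$ has type $B_2$ or $G_2$.*

*Proof.* Here $V$ is the space of binary quadratic or cubic forms in variables $s,t$. Take the long root vector $e_\alpha=s^2$ or $s^3$, and the short root vector $e_\beta=st$ or $s^2t$. Then $e_\alpha$ lies in the closure of $Le_\beta$.

Let $\chi$ be the character of $W$ with $\chi(s_\alpha)=1$ and $\chi(s_\beta)=-1$. Let $Y$ be the constituent of $I(\lambda)$ such that $F(Y)$ contains $\chi$. By Lemma 4.2, $Y$ occurs in $S(e_\beta)$ and not in $S(e_\alpha)$. So
$$(\mathcal P_Y)_{e_\beta}\neq0,\qquad(\mathcal P_Y)_{e_\alpha}=0.$$
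Since $e_\alpha$ lies in the support, the local system of $\mathcal P_Y$ is non-trivial. For $\mathbb F=\mathbb C$ this contradicts (A2).

For split $G_2$ we have $\mathfrak s=V$, and $Le_\beta$ is the smooth locus of the discriminant hypersurface. The stabilizer of $e_\beta$ in $L$ is $\ker\beta\subset T$, which is connected. So this orbit carries no non-trivial equivariant local system, and $\mathcal P_Y$ has full support.

The discriminant is irreducible, so a non-trivial local system of order two on its complement has monodromy $-1$ around it. Then $(\mathcal P_Y)_{e_\beta}=0$, a contradiction. ∎

**Proposition 5.2.** *Theorem 1.1 holds for complex groups of types $D$ and $E$.*

*Proof.* Here $V=\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$ and $U=\mathfrak g_{-2}$ is a line. An element of $L$ that acts on $V$ as $g_1\otimes g_2\otimes g_3$ acts on $U$ by $\prod\det g_i$.

The element $x=s^{\otimes3}+t^{\otimes3}$ lies in the open orbit. It is tempered, because $2\lambda$ gives the weighted Dynkin diagram of the partition $(3,3,1,1)$. Exchanging $s$ and $t$ in all three factors fixes $x$ and acts on $U$ by $-1$. The stabilizer of $x$ acts on $U$ by $\pm1$, since the hyperdeterminant transforms by the square of the character of $U$. The group $A(x)$ has order two, and both of its characters are of Springer type [Ca, §13.3].

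By Lemma 4.5, $\mathcal P_G$ has full support. By (A2) it is a constant sheaf. This contradicts its vanishing on $U\setminus0$. ∎

This proves part (2) of Theorem 1.1.

## 6. Split groups of types $F_4$, $E_6$, $E_7$ and $E_8$

Now $\mathbb F=\mathbb R$ and $H$ has type $F_4$ or $E_6$. The argument of Proposition 5.2 no longer suffices, because the open stratum can carry a non-trivial local system. We need the geometry of its boundary.

### 6.1. Background on pencils of $3\times3$ matrices

Let $\mathcal J$ be the space of symmetric $3\times3$ matrices in type $F_4$, and of all $3\times3$ matrices in type $E_6$. Let $L'$ be $\mathrm{SL}_3$ or $\mathrm{SL}_3\times\mathrm{SL}_3$ accordingly. The space $U=\mathfrak g_{-3}$ has dimension two. Choose a basis $s,t$ of root vectors, and let $[\ ,\ ]$ be the alternating form on $U$ with $[s,t]=1$. Then
$$V=U\otimes\mathcal J,\qquad \mathfrak s=V\oplus U.$$
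The group $L$ acts on $\mathfrak s$ as $\mathbb C^\times\times\mathrm{SL}(U)\times L'$ does. Here $a\in\mathbb C^\times$ acts by $a$ on $V$ and by $a^3$ on the summand $U$. Put $n=\dim V$.

We view $x\in V$ as a matrix with entries in $U$, and put $c(x)=\det x\in\operatorname{Sym}^3U$. Let $V^\circ$ be the open set where $c(x)\neq0$ and the $2\times2$ minors of $x$ have no common linear factor. The image of $dc_x$ is spanned by the products of these minors with $s$ and $t$. So $c$ is smooth on $V^\circ$.

By the Weierstrass classification of pencils, $V^\circ$ consists of three $L$-orbits, according as $c(x)$ has three, two or one distinct roots. Let $V^{\rm rs}$ be the first. It contains $x=\operatorname{diag}(\ell_1,\ell_2,\ell_3)$ for pairwise independent $\ell_i\in U$.

**Lemma 6.1.** *An element $x\in V^{\rm rs}$ satisfies the hypotheses of Lemma 4.5. Its stabilizer acts on $U$ through the two-dimensional irreducible representation $\rho$ of $S_3$.*

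*Proof.* Take $x$ diagonal. The algebra $\mathfrak{sl}(U)$, the diagonal matrices in $V$ and the opposite root spaces generate a subalgebra $\mathfrak d\cong\mathfrak{so}_8$ containing $U$. On the simple roots of $\mathfrak d$, the element $\lambda$ is $0$ at the trivalent node and $1$ elsewhere.

The sum of the two coroots attached to $s,t\in\mathfrak g_{-3}$ acts on $\mathfrak h$ as $-\lambda$. So $\lambda$ lies in $\mathfrak d$ modulo the centre of $\mathfrak h$. Now $2\lambda$ gives the weighted diagram of the partition $(5,3)$, and $x$ lies in the open orbit of $\mathfrak d_{-1}$. Hence $x$ is tempered.

The pairs $(a,g)\in\mathbb C^\times\times\mathrm{SL}(U)$ that fix $c(x)$ induce every permutation of its roots. Those that induce the identity act trivially on $U$. Each such pair lifts to the stabilizer of $x$, because diagonal pencils with the same determinant are conjugate by monomial matrices in $L'$. This identifies $\rho$.

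The orbit of $x$ in $\mathfrak h$ is $F_4(a_3)$ or $D_4(a_1)$, with $A(x)=S_4$ or $S_3$. In both cases the two-dimensional irreducible representation is of Springer type [Ca, §13.3]. ∎

### 6.2. The boundary of the open stratum

Let $D\subset\mathfrak s$ be the complement of the open stratum. It is a hypersurface by Lemma 3.2. Put $z_0=(0,s)\in\mathfrak s$. An $L$-stable closed subvariety of $\mathfrak s$ that misses $z_0$ meets $U$ only in $0$, and so is finite over $V$.

**Lemma 6.2.**

1. *The closure of a stratum of codimension two is finite over $V$.*
2. *$D$ is irreducible and dominates $V$.*
3. *If $\mathcal P_Y$ has support $D$, then $(\mathcal P_Y)_{z_0}\ne0$.*

*Proof.* Translate the tangent space of $X$ at $z_0$ to $\mathfrak h/\mathfrak p$ by $\exp(-z_0)$. The tangent space of the $K$-orbit then contains
$$\mathfrak g_{-2},\qquad \operatorname{ad}(z_0)\mathfrak g_0=\mathfrak g_{-3},\qquad \operatorname{ad}(z_0)\mathfrak g_2=s\otimes\mathcal J.$$
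So $\Sigma=z_0+t\otimes\mathcal J$ is transverse to this orbit at $z_0$. It is stable under $L'$ and under a cocharacter of $T$ that contracts it to $z_0$. Hence $\Sigma$ is transverse to every $K$-orbit.

It follows that a stratum closure containing $z_0$ meets $\Sigma\cong\mathcal J$ in the matrices of rank at most $r$, for some $r$, with the same codimension. These codimensions are $0,1,3,6$ in type $F_4$ and $0,1,4,9$ in type $E_6$. This proves (1).

A component of $D$ has dimension $n+1$, so it contains $z_0$. It meets $\Sigma$ in $\{\det=0\}$, so it is the closure of the stratum through the matrices of rank two. Thus $D$ is irreducible. If $D$ did not dominate $V$, it would be the preimage of the discriminant hypersurface $V\setminus V^{\rm rs}$. That preimage contains all of $\Sigma$, which is impossible. This proves (2).

For (3), restrict $\mathcal P_Y$ to $\Sigma$. In type $E_6$ the $L'$-orbit of rank two matrices has connected stabilizers, so the local system is trivial.

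In type $F_4$ that orbit has one non-trivial equivariant local system of rank one. It comes from the double cover $m\mapsto m+m^{\mathsf t}$ by matrices of rank one. The closure of this cover is the cone over $\mathbb P^2\times\mathbb P^2$. Its intersection cohomology at the vertex contains the primitive class $h_1-h_2$, the difference of the two hyperplane classes. Transposition acts on this class by $-1$. So the stalk at $z_0$ is non-zero for both local systems. ∎

If $c(x)=\ell_1\ell_2\ell_3$, put
$$v_i=[\ell_i,\ell_j]\,\ell_k+[\ell_i,\ell_k]\,\ell_j\in U,\qquad\{i,j,k\}=\{1,2,3\}.$$
The set $\{v_1,v_2,v_3\}$ depends only on $c(x)$, and it does so $L$-equivariantly.

**Proposition 6.3.** *After rescaling the summand $U$ of $\mathfrak s$, the fibre of $D$ over each $x\in V^{\rm rs}$ is the union of the three lines joining $v_1,v_2,v_3$ in pairs.*

*Proof.* Take $x$ diagonal, so that $y=(x,z)\in\mathfrak d$ for all $z\in U$. Let $\xi_1,\xi_2,\xi_3$ be highest weight vectors of the three $8$-dimensional representations of $\mathfrak d$. Using the invariant bilinear forms, put
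$$\phi_i(z)=\bigl(\exp(2y)\xi_i,\ \xi_i\bigr).$$
The three $\phi_i(z)$ are all non-zero exactly when $\exp(2y)$ lies in the open parabolic double coset of $\mathrm{Spin}_8$. That coset contains the element $w$ from the proof of Lemma 3.2, so it maps into $PwP$. Hence the fibre of $D$ lies in $\{\phi_1\phi_2\phi_3=0\}$.

The vector $\xi_i$ has $\lambda$-weight $2$. So the matrix coefficient defining $\phi_i$ is homogeneous of degree $4$, when $x$ has degree $1$ and $z$ has degree $3$. Thus $\phi_i$ is affine in $z$. Also $\phi_i(0)\ne0$, since $x$ is tempered in $\mathfrak d$.

By Lemma 6.2(2), the fibre is therefore a non-empty union of at most three lines, each of the form $\{\varphi=1\}$ with $\varphi\in U^*\setminus0$. It is stable under $S_3$. Every non-zero $S_3$-orbit in $U^*$ has at least three elements, so the fibre is a triangle. Its vertices form an $S_3$-orbit of size three in $U$. All such orbits are scalar multiples of one another, and $\{v_1,v_2,v_3\}$ is one of them. ∎

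Let $Z\subset D$ be the variety of all pairs $(x,v_i)$. It is finite of degree three over $V$. Let $Z^\circ$ and $Z^{\rm rs}$ be its parts over $V^\circ$ and $V^{\rm rs}$.

If $c(x)$ has exactly two distinct roots, number the factors so that $\ell_1$ and $\ell_2$ are proportional. Then $v_1=v_2\neq v_3$, and we call $(x,v_3)$ the *simple vertex*. For such $x\in V^\circ$, let $Z_1$ and $Z_2$ be the closures of the $L$-orbits of $(x,v_3)$ and $(x,v_1)$. They have dimension $n-1$.

**Lemma 6.4.**

1. *$Z^\circ$ is the variety of pairs consisting of $x\in V^\circ$ and a root of $c(x)$. Both $Z^\circ$ and $Z_1\cap Z^\circ$ are smooth, and $Z^\circ\setminus Z^{\rm rs}=(Z_1\cup Z_2)\cap Z^\circ$.*
2. *Let $x\in V^\circ$ be such that $c(x)$ has exactly two distinct roots. The fibre of $D$ over $x$ contains the line through $v_1$ and $v_3$. The divisor $D$ has normal crossings at every point of this fibre other than the simple vertex.*

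*Proof.* Using $\mathrm{SL}(U)$, we may work where $c=\kappa\prod(s-r_it)$ with $\kappa\ne0$. Let $p_1,p_2$ be the first two elementary symmetric functions of the $r_i$. Then
$$v_i=\kappa\bigl((3r_i-p_1)\,s+(3r_i^2-3p_1r_i+2p_2)\,t\bigr).$$
So there are affine coordinates $(u,w)$ on the fibres of $\pi$, regular in $x$, in which $v_i=(r_i,r_i^2)$. This identifies $Z^\circ$ with the variety of marked roots.

If $r_3$ is the marked root, put $p=r_1+r_2$ and $q=r_1r_2$. As $c$ is smooth on $V^\circ$, the functions $\kappa,r_3,p,q$ are part of a coordinate system on $Z^\circ$. In these coordinates $Z_1$ is given by $p^2=4q$. This proves (1).

In (2), $\kappa,r_3,p,q$ are part of a coordinate system on $V$ near $x$. Put $a=w-r_3u$ and $b=u-r_3$. By Proposition 6.3, $D$ is defined by $h_1h_2=0$, where
$$h_1=w-pu+q,\qquad h_2=a^2-pab+qb^2.$$
Over $x$ we have $h_2=(a-r_1b)^2$, which cuts out the line through $v_1$ and $v_3$.

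At a point of this line other than $v_3$ we have $\partial h_2/\partial q=b^2\ne0$ and $\partial h_2/\partial w=0$. On the other hand, $\partial h_1/\partial w=1$ everywhere. So, away from the simple vertex, the factors that vanish have independent differentials. ∎

### 6.3. Two Levi subgroups

Assign integer weights to $s$, $t$ and the three matrix indices. Give $\ell\otimes E_{ij}$ the weight $\operatorname{wt}(\ell)+a_i+a_j$. This defines a cocharacter of $T/Z(H)$. We take $(\operatorname{wt}s,\operatorname{wt}t;a_1,a_2,a_3)$ to be
$$\mu_M=(-1,0;\,0,1,0),\qquad\mu_N=(0,-1;\,1,0,-1).$$
Let $M$ and $N$ be the centralizers of these cocharacters in $H$. Both act on the ratio $s/t$ with weight $\pm1$. They fix, respectively,
$$x_M=\begin{pmatrix}t&s&0\\ s&0&0\\0&0&t\end{pmatrix},\qquad x_N=\begin{pmatrix}0&t&s\\ t&s&0\\ s&0&0\end{pmatrix}.$$
Both matrices lie in $V^\circ$, with $c(x_M)=-s^2t$ and $c(x_N)=-s^3$. Listing the vectors of weight zero gives the following.

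- $\mathfrak s_M=V_M\oplus\mathbb Cs$ and $c(V_M)=\mathbb Cs^2t$. A general $x\in V_M$ lies in $V^\circ$, and $\mathbb Cs$ is the line through its two vertices.
- $\mathfrak s_N=V_N$ and $L_N=T$. The group $N$ has type $A_2+A_1$ in $F_4$ and $2A_2+A_1$ in $E_6$. The roots of $V_N$ form a base of its root system, and $Tx_N$ is open in $V_N$.

Put $y_N=(x_N,0)$. It is the only point of $Z$ over $x_N$, and it lies on $Z_1$.

**Lemma 6.5.** *We have $\operatorname{Ind}Y_N=S(y_N)$ and $f_N(Y_N)=\delta_N$.*

*Proof.* By Proposition 4.4, $\mathcal P_N$ has full support. The stabilizer of $x_N$ in $T$ is $Z(N)$. Its component group is a quotient of that of $Z(H)$, so has order $1$ or $3$. By (A2), the constant sheaf is then the only sheaf $\mathcal P_Y$ for $N$ with full support. So $S_N(y_N)=Y_N$ by (A1), and (A3) gives the first identity.

The module $Y_N$ occurs in $S_N(e_\gamma)$ for each root $\gamma$ of $V_N$. By Lemma 4.2, every constituent $E$ of $f_N(Y_N)$ occurs in each $\operatorname{Ind}^N\delta_\gamma$. By (P3), the support of $\mathcal Q_E$ contains every coordinate axis of $V_N$. This support is a coordinate subspace, so it is $V_N$. Since $A_N(x_N)$ is trivial, $E=\delta_N$. ∎

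Let $E_\rho$ be the simple $\mathbb H$-module with sheaf $\mathcal{IC}(V^{\rm rs},\rho)$. It exists by Lemma 6.1.

**Lemma 6.6.** *$E_\rho$ occurs in $F(\operatorname{Ind}Y_M)$ and does not occur in $F(\operatorname{Ind}Y_N)$.*

*Proof.* The map $Z^\circ\to V^\circ$ is finite and $Z^\circ$ is smooth. So over $V^\circ$,
$$\pi_*\mathbb C_{Z^\circ}[n]=\mathbb C[n]\oplus\mathcal{IC}(V^{\rm rs},\rho).$$
The fibre over a general $x\in V_M$ has two points, each fixed by the stabilizer of $x$. The fibre over $x_N$ has one point.

By (P3), $E_\rho$ occurs in $\operatorname{Ind}\delta_M$ and not in $\operatorname{Ind}\delta_N$. Finally, $\operatorname{Ind}\delta_M\le F(\operatorname{Ind}Y_M)$ by Proposition 4.1, and $\operatorname{Ind}\delta_N=F(\operatorname{Ind}Y_N)$ by Lemma 6.5. ∎

### 6.4. The argument for $F_4$ and $E_n$

As $D$ is irreducible, $\mathfrak s\setminus D$ carries exactly one non-trivial rank one local system $\mathcal L$ of order two. Its monodromy around $D$ is $-1$.

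**Proposition 6.7.** *We have $\mathcal P_G=\mathcal{IC}(\mathfrak s\setminus D,\mathcal L)$. A general point $y_M$ of the support of $\mathcal P_M$ is a simple vertex over $V^\circ$.*

*Proof.* By Lemmas 4.5 and 6.1, the support of $\mathcal P_G$ is $D$ or $\mathfrak s$. The stalk at $z_0$ vanishes by Proposition 4.4. Lemma 6.2(3) excludes the support $D$, and the vanishing also excludes the constant sheaf. This proves the first claim.

We have $\dim\mathfrak s_M=\dim V_M+1$. So by Proposition 4.4, the support of $\mathcal P_M$ is either all of $\mathfrak s_M$ or finite onto $V_M$. In both cases $y_M=(x,z)$ with $x$ general in $V_M$ and $z\in\mathbb Cs$. By Lemma 6.4(2), $y_M\in D$.

By (4.1), (A1) and (A3),
$$Y_G\le\operatorname{Ind}Y_M\le S(y_M). \tag{6.1}$$
Hence $(\mathcal P_G)_{y_M}\ne0$. But $\mathcal{IC}(\mathfrak s\setminus D,\mathcal L)$ vanishes at every point of $D$ where $D$ has normal crossings, since each local monodromy is $-1$. By Lemma 6.4(2), $y_M$ is the simple vertex. ∎

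*Proof of Theorem 1.1.* By Section 5, only the groups of this section remain.

By Lemma 6.6, there is a constituent $Y$ of $\operatorname{Ind}Y_M$ such that $E_\rho\le F(Y)$, and this $Y$ does not occur in $\operatorname{Ind}Y_N$. In particular $Y\neq Y_G$, by (4.1). Put $\mathcal P=\mathcal P_Y$. Then
$$\mathcal P_{y_M}\ne0,\qquad\mathcal P_{y_N}=0,\qquad\mathcal P_{z_0}=0.$$
The first statement follows from (6.1) and the second from Lemma 6.5. The third holds because $F(Y)\neq0$, whereas $F(S(z_0))=0$ by Lemma 4.2.

Since $Y$ occurs in $I(\lambda)$, we have $\mathcal P_0\neq0$. The connected group $T$ fixes $0$ and contains $Z(H)$, so $Z(H)$ acts trivially on $\mathcal P$. Thus $\mathcal P$ is equivariant for $\mu_M$ and $\mu_N$.

The support $C$ of $\mathcal P$ contains $\overline{Ly_M}=Z_1$. So $n-1\le\dim C\le n+2$, and we exclude each value.

*Dimension $n+2$.* The local system is non-trivial because $\mathcal P_{z_0}=0$. So $\mathcal P=\mathcal P_G$, contradicting $Y\ne Y_G$.

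*Dimension $n+1$.* Then $C=D$, contradicting Lemma 6.2(3).

*Dimension $n$.* By Lemma 6.2(1), $C$ is finite onto $V$, and it is contained in $D$. So $C$ is the closure of the $L$-orbit of a point $(x,\sum a_iv_i)$, where $x\in V^{\rm rs}$, $\sum a_i=1$ and some $a_i$ is zero. Every fibre of $C$ consists of the points $\sum a_iv_{\sigma(i)}$ for $\sigma\in S_3$.

Over $\pi(y_M)$ we have $v_1=v_2\ne v_3$, and one of these points is $v_3$. So one of the $a_i$ equals $1$. Another is zero, and hence so is the third. Therefore $C=Z$.

Thus $\mathcal P$ is given by a rank one local system on $Z^{\rm rs}$. Its monodromy around $Z_1$ is trivial, since $\mathcal P_{y_M}\ne0$. To treat $Z_2$, consider the point $(x_M,v_1)$, which is fixed by $\mu_M$. Near it, $Z_2$ is defined by $r-r'=0$, where $r$ is the marked root and $r'$ is the other root near $s/t=0$. This function has weight $\pm1$ and non-zero differential. By Lemma 3.3 the monodromy around $Z_2$ is trivial too.

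By Lemma 6.4(1), the local system extends to the smooth variety $Z^\circ$. So $\mathcal P_{y_N}\neq0$, a contradiction.

*Dimension $n-1$.* Then $C=Z_1$, which is smooth at the $\mu_N$-fixed point $y_N$. Near $y_N$, write $c=\kappa(s-rt)(s-r't)^2$ on $Z_1$, with $r$ the marked root. The complement of the open $L$-orbit is defined by the coordinate $r-r'$, which has weight $\pm1$. Lemma 3.3 gives $\mathcal P_{y_N}\ne0$, again a contradiction.

Hence no Lefschetz functor exists. ∎
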